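\documentclass[11pt,nofootinbib]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}

\begin{document}

\title{Dynamical compactification in Lovelock gravity with a stable Kaluza-Klein spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the final state $dS_4\times\Sigma$ of dynamical compactification in vacuum Lovelock gravity of arbitrary order, taking all linear perturbations into account. If $\Sigma$ has constant curvature of either sign, every solution with non-degenerate kinetic terms is unstable, whatever the couplings. We show that the obstruction disappears for $\Sigma=\CP^m$. For each $m\geq5$ there is an open region of couplings of the sixth order theory in which $dS_4\times\CP^m$ is a late time attractor and its entire Kaluza-Klein spectrum is free of ghosts, tachyons and gradient instabilities. For sufficiently high order and dimension, such a region exists among the theories with no maximally symmetric solution. Compactification from geometric frustration can therefore be stable against all linear perturbations. All the results are analytic.
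\end{abstract}

\maketitle

\section{Introduction}

Any theory with extra dimensions has to explain why they keep a fixed size while the three visible ones expand. In Lovelock gravity \cite{Lovelock}, the general metric theory with second order field equations, this can happen in vacuum, since terms of different order in the curvature can balance each other. Static compactifications of this kind have been known for a long time \cite{MH,CGTW}.

A cosmological version was found by Canfora, Giacomini and Pavluchenko \cite{CGP} in the quadratic theory, Einstein-Gauss-Bonnet (EGB) gravity. They considered couplings for which no maximally symmetric solution exists, a situation they named geometric frustration. They found numerically that, in an open region of such couplings, the Universe approaches the product of de Sitter space and a static space of constant negative curvature. The analysis was later extended to positive curvature \cite{CGPT} and to the cubic theory \cite{cubic}; see \cite{review} for a review and \cite{Aguilar} for a recent model outside the Lovelock class. In these Lovelock cosmologies stability means stability under changes of the scale factors.

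Other perturbations are more dangerous. It was shown in \cite{ghost} that the EGB attractors have ghost-like tensor perturbations. Ohashi \cite{Ohashi} then showed that a cubic term allows ghost-free Minkowski vacua with compact symmetric internal spaces, spheres and $\CP^m$ among them, at the level of the effective theory of the graviton and the size modulus. This leaves out the modes which depend on the extra dimensions. They cannot be assumed harmless, because Lovelock equations can lose hyperbolicity on strongly curved backgrounds \cite{RTW}. To our knowledge, no de Sitter compactification of vacuum Lovelock gravity has been shown to be stable against all of them.

Here we compute the complete quadratic action, for any Lovelock order, by adapting the method used for General Relativity in \cite{HLZ}. We find that higher Lovelock terms cannot stabilize extra dimensions of constant curvature. They can stabilize complex projective spaces, and they can do so in the frustrated region.

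The paper is organized as follows. In the second section we describe the theory and linearize it around a product space. In the third section we state the results and derive them, treating in turn the late time behavior, the spectrum, its stability and the region of couplings. The last section compares the results with earlier ones and describes their limits.

\section{Lovelock gravity in arbitrary dimension}

In $4+D$ dimensions, and without torsion, the action of order $K\leq(D+3)/2$ is
\begin{equation}
S=\int\sqrt{-g}\,\sum_{k=0}^K\alpha_k\ell_k,\qquad
\ell_k=\frac{1}{4^kk!}\,\delta^{C_1\dots C_{2k}}_{D_1\dots D_{2k}}R_{C_1C_2}{}^{D_1D_2}\cdots R_{C_{2k-1}C_{2k}}{}^{D_{2k-1}D_{2k}}.\label{action}
\end{equation}
Thus $\ell_1=R/2$, and $8\ell_2$ is the Gauss-Bonnet term. The field equations are $E^A_B=0$, and their linearization is governed by a tensor $W$:
\begin{equation}
E^A_B=\sum_k\frac{\alpha_k}{4^kk!}\,\delta^{AC_1\dots C_{2k}}_{BD_1\dots D_{2k}}R\cdots R,\qquad
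W^{ACD}_{BEF}=\sum_k\frac{\alpha_{k+1}}{4^kk!}\,\delta^{ACDC_1\dots C_{2k}}_{BEFD_1\dots D_{2k}}R\cdots R .
\end{equation}
A space-time of constant curvature $\xi$ is a solution if and only if
\begin{equation}
P(\xi)\equiv\sum_kc_k\xi^k=0,\qquad c_k=\frac{(D+3)!}{(D+3-2k)!\,2^kk!}\,\alpha_k .\label{P}
\end{equation}
Following \cite{CGP}, we call the theory frustrated if $P$ has no real root.

For a subspace $U$ of the tangent space, let $\ell_k(U)$ be $\ell_k$ with all the indices restricted to $U$. The diagonal component of $E$ along a unit vector $e$ is $\sum\alpha_k\ell_k(e^\perp)$. That of $W$ on a three-plane $U$ is $\sum\alpha_{k+1}\ell_k(U^\perp)$. Counting indices in an orthonormal basis $\{e\}$ of $U$ gives
\begin{equation}
\sum_e\ell_k(U\cap e^\perp)=(\dim U-2k)\,\ell_k(U).\label{trace}
\end{equation}
If $U$ and $U'$ are tangent to the two factors of a product, then $\ell_k(U\oplus U')=\sum_i\ell_i(U)\ell_{k-i}(U')$.

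A metric perturbation $h$ changes the curvature by $\delta R_{CD}{}^{EF}=R_{CD}{}^{G[E}h_G{}^{F]}-2\nabla_{[C}\nabla^{[E}h_{D]}{}^{F]}$. Therefore
\begin{equation}
\mathcal E^A_B\equiv-2\,\delta E^A_B=W^{ACD}_{BEF}\left(\nabla_C\nabla^Eh_D^F-\tfrac12R_{CD}{}^{GE}h_G^F\right),\label{lin}
\end{equation}
and the quadratic action around a solution is $S_2=-\frac18\int h^B_A\mathcal E^A_B$.

Consider now $dS_4\times\Sigma$, with Hubble rate $H>0$, and put $x=H^2$. The space $\Sigma$ is closed and connected, with dimension $D\geq2$, metric $g$ and Ricci tensor $\Lambda g$. It will be either a space of constant curvature or $\CP^m$ with the Fubini-Study metric. Greek indices refer to $dS_4$ and lowercase Latin ones to $\Sigma$. By symmetry $E^\mu_\nu=E_4\delta^\mu_\nu$ and $E^a_b=E_\Sigma\delta^a_b$. The tensor $W$ is parallel, and its only non-zero blocks are
\begin{equation}
W^{\mu_1\mu_2\mu_3}_{\nu_1\nu_2\nu_3}=w_0\delta^{\mu_1\mu_2\mu_3}_{\nu_1\nu_2\nu_3},\quad
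W^{\mu\kappa a}_{\nu\sigma b}=w_1\delta^{\mu\kappa}_{\nu\sigma}\delta^a_b,\quad
W^{\mu ab}_{\nu cd}=\delta^\mu_\nu (W_2)^{ab}_{cd},\quad
W^{abc}_{def}=(W_3)^{abc}_{def}.
\end{equation}
The four-dimensional Planck mass squared is $w_0\,{\rm Vol}(\Sigma)$. We define a symmetric map $B$ on symmetric tensors, and constants $\beta$ and $\rho$, by
\begin{equation}
(B\psi)^a_b=(W_2)^{ac}_{be}\psi^e_c,\qquad Bg=\beta g,\qquad \tfrac12(W_2)^{bc}_{ae}R_{bc}{}^{de}=\rho\,\delta^d_a .
\end{equation}
The Ricci identity then gives
\begin{equation}
(W_2)^{bc}_{ae}\nabla_b\nabla_cV^e=-\rho V_a.\label{ricci}
\end{equation}

Write $h_{\mu\nu}=f_{\mu\nu}$, $h_{\mu a}=A_{\mu a}$ and $h_{ab}=\psi_{ab}$. Let $f=f^\mu_\mu$, $\tau=\tr\psi$, $F_{\mu\nu a}=2\nabla_{[\mu}A_{\nu]a}$ and $(\Lie_Vg)_{ab}=2\nabla_{(a}V_{b)}$. Splitting the sums in (\ref{lin}) and using (\ref{ricci}), we obtain
\begin{align}
\mathcal E^\mu_\nu&=w_0G_4[f]^\mu_\nu+w_1\delta^{\mu\kappa}_{\nu\sigma}\left(\nabla_\kappa\nabla^\sigma\tau+\nabla_a\nabla^af^\sigma_\kappa-\nabla_\kappa\nabla^aA^\sigma_a-\nabla^\sigma\nabla_aA^a_\kappa\right)+\delta^\mu_\nu\,\mathcal C\psi,\label{e1}\\
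\mathcal E^\mu_a&=-w_1\nabla_\nu F^{\nu\mu}{}_a-w_1\nabla_a(\nabla^\mu f-\nabla_\nu f^{\nu\mu})+\nabla_b\left[B(\Lie_{A^\mu}g-\nabla^\mu\psi)\right]^b_a,\label{e2}\\
\mathcal E^a_b&=(\mathcal G\psi)^a_b+\left[B(\Box\psi+\nabla\nabla f-\Lie_{\nabla_\mu A^\mu}g)\right]^a_b+w_1\delta^a_b\,\mathcal R[f].\label{e3}
\end{align}
Here $\Box=\nabla_\mu\nabla^\mu$ and
\begin{gather}
\mathcal R[f]=\Box f-\nabla_\mu\nabla_\nu f^{\mu\nu}+3xf,\qquad \mathcal C\psi=\nabla_a\nabla^b(B\psi)^a_b+\rho\tau,\notag\\
(\mathcal G\psi)^a_b=(W_3)^{acd}_{bef}\left(\nabla_c\nabla^e\psi^f_d-\tfrac12R_{cd}{}^{he}\psi_h^f\right).
\end{gather}
We denote by $G_4$ and $G$ twice the linearized mixed Einstein tensors of $dS_4$ and $\Sigma$. When $W_3$ is $w_3$ times the Kronecker symbol, $\mathcal G=w_3G$.

For the perturbation generated by a vector field $\zeta^\mu$, the mixed component of $\Lie_\zeta E$ is $(E_4-E_\Sigma)\nabla_a\zeta^\mu$. From (\ref{e2}) the same quantity is $(\rho-3xw_1)\nabla_a\zeta^\mu$. The background equations are thus equivalent to
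\begin{equation}
E_4=0,\qquad \rho=3xw_1.\label{bg}
\end{equation}
On a solution, invariance of (\ref{e1}) and (\ref{e3}) under diffeomorphisms of $\Sigma$ shows that $\mathcal C$ and $\mathcal G$ annihilate every $\Lie_Vg$.

\section{Dynamical compactification}

We use the metric
\begin{equation}
ds^2=-dt^2+a(t)^2d\Sigma_{(3)}^2+b(t)^2d\Sigma^2,\label{ansatz}
\end{equation}
where $\Sigma_{(3)}$ has constant curvature $\gamma_{(3)}$ of any sign. For $\CP^m$ we normalize $d\Sigma^2$ to holomorphic sectional curvature $4$. The space $dS_4\times\Sigma$ is the regime in which $\dot a/a$ and $b$ are constant.

We call this solution \emph{stable} if $S_2$ is a sum of actions of free fields on $dS_4$, all with positive kinetic terms, and the masses obey the following conditions. Apart from one massless graviton, the spin two fields satisfy the Higuchi bound $M^2>2H^2$ \cite{Higuchi}. Apart from the gauge fields of the isometries of $\Sigma$, the vectors have $M^2>0$. All the scalars have $M^2>0$.

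We shall prove three statements.

\medskip\noindent
{\bf (A)} \emph{Let $dS_4\times\Sigma$ solve any Lovelock theory, with $\Sigma$ of constant curvature $y$. Assume $w_1\neq0$ and, if $y>0$, also $w_0\neq0$ and $2\beta w_0\neq3Dw_1^2$. Then the solution has exponentially growing perturbations. For $y<0$ their growth rate is unbounded.}

\medskip\noindent
{\bf (B)} \emph{For every $m\geq5$ and every positive value of $Hb$, some theory of order at most six has a stable solution $dS_4\times\CP^m$ with that value of $Hb$. A stable solution persists for all nearby couplings.}

\medskip\noindent
{\bf (C)} \emph{There are an even $K$ and an integer $m_0$ such that, for every $m\geq m_0$, the frustrated theories with a stable solution $dS_4\times\CP^m$ contain a non-empty open set of couplings $(\alpha_0,\dots,\alpha_K)$.}

\medskip\noindent
The solutions in (B) and (C) are also local attractors of the non-linear equations for (\ref{ansatz}). The assumptions in (A) say that the kinetic terms of the vectors, the graviton and the size modulus do not vanish.

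\subsection{Late time behavior}

We first show that a stable solution with $2\beta w_0\neq3Dw_1^2$ is an attractor. This inequality will hold in all our examples.

For the metric (\ref{ansatz}) the two spatial field equations are affine in $(\ddot a/a,\ddot b/b)$. At the solution the coefficients are $(2w_0,Dw_1)$ and $(3w_1,\beta)$. Near it we can therefore solve for the accelerations, and we obtain a smooth autonomous system for $(\dot a/a,\,b,\,\dot b,\,\gamma_{(3)}/a^2)$.

The constraint $E^0_0=0$ is preserved by the Bianchi identity. Its derivative with respect to $\dot a/a$ is $6Hw_0\neq0$, so it eliminates that variable. The linearization of the remaining system is block triangular. The spatial curvature gives the eigenvalue $-2H$. The other two eigenvalues solve $s^2+3Hs+M_0^2=0$, where $M_0$ is the mass of the size modulus $\delta b$. Since $M_0^2>0$, all three have negative real part. By Lyapunov's theorem, $\dot a/a$ and $b$ converge exponentially to their constant values for all nearby data.

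\subsection{The Kaluza-Klein spectrum}

Let $\langle\,,\rangle$ be the $L^2$ product on $\Sigma$, and write $B(\psi,\psi')=\langle\psi,B\psi'\rangle$. In this subsection we assume that $w_1\neq0$, so that $\rho\neq0$, and that $B$ is definite on traceless tensors.

On a locally symmetric space the Lichnerowicz Laplacian $\Delta_L$ commutes with $\nabla$ and with all parallel maps between tensor bundles \cite{SW}. We can therefore work in one eigenspace $\Delta_L=\lambda$ at a time, and it has finite dimension. Below, $Y$ runs over an orthonormal basis of scalar eigenfunctions with this eigenvalue, and $u=\nabla\nabla Y$. Equation (\ref{ricci}) gives
\begin{equation}
\dv (Bu)=-\rho\nabla Y,\qquad B(u,u)=\rho\lambda .\label{Bu}
\end{equation}

If $\dv V=0$, then $\Lie_Vg$ is traceless and, by (\ref{Bu}), $B$-orthogonal to $u$. Hence $B$ is non-degenerate on the space of all tensors $\Lie_Vg$. An internal diffeomorphism can then make $\psi$ $B$-orthogonal to this space, and an external one removes the gradient part of $A$:
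\begin{equation}
\dv(B\psi)=0,\qquad\nabla^aA_{\mu a}=0.\label{gauge}
\end{equation}
These conditions are algebraic from the four-dimensional point of view, so they may be imposed in the action. A non-zero $\psi$ obeying them is not of the form $\Lie_Vg$.

In this gauge $\mathcal C\psi=\rho\tau$, and $A$ decouples. For each $Y$, the terms of $h\cdot\mathcal E$ which contain $f_{\mu\nu}$ are
\begin{equation}
w_0f^{\mu\nu}G_4[f]_{\mu\nu}+w_1\lambda(f_{\mu\nu}f^{\mu\nu}-f^2)+2w_1\tau\,\mathcal R[f].
\end{equation}
Both $G_4$ and $\mathcal R$ vanish on $\nabla_\mu\nabla_\nu\tau$. On $g_{\mu\nu}\tau$ they give $2\delta^{\mu\kappa}_{\nu\sigma}(\nabla_\kappa\nabla^\sigma\tau+x\delta^\sigma_\kappa\tau)$ and $3(\Box+4x)\tau$ respectively. For $\lambda\neq\lambda_*$ the mixing is therefore removed by
\begin{equation}
f_{\mu\nu}=\hat f_{\mu\nu}+\frac{\nabla_\mu\nabla_\nu\tau+xg_{\mu\nu}\tau}{\lambda-\lambda_*},\qquad\lambda_*=\frac{2xw_0}{w_1},
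\end{equation}
which leaves the term $\rho\,\tau(\Box+4x)\tau/(\lambda-\lambda_*)$. The contribution of the eigenspace to the action becomes
\begin{align}
S_2=-\frac18\int_{dS_4}\Big\{&\sum_Y\left[w_0\hat f^{\mu\nu}G_4[\hat f]_{\mu\nu}+w_1\lambda(\hat f_{\mu\nu}\hat f^{\mu\nu}-\hat f^2)\right]\notag\\
&+w_1\langle F_{\mu\nu},F^{\mu\nu}\rangle-B(\Lie_{A_\mu}g,\Lie_{A^\mu}g)+\mathcal K(\nabla_\mu\psi,\nabla^\mu\psi)+\mathcal V(\psi,\psi)\Big\},\label{S2}
\end{align}
with the quadratic forms
\begin{equation}
\mathcal K=-B(\psi,\psi)-\frac{\rho\,\|\tau\|^2}{\lambda-\lambda_*},\qquad
\mathcal V=\langle\psi,\mathcal G\psi\rangle+\frac{4\,\|\mathcal C\psi\|^2}{3w_1(\lambda-\lambda_*)}.\label{KV}
\end{equation}

The first line of (\ref{S2}) describes Fierz-Pauli fields with $M^2=w_1\lambda/w_0$. For $w_0,w_1>0$ the Higuchi bound reads $\lambda>\lambda_*$. A vector eigenmode $A_\mu V_a$ is a Proca field with
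\begin{equation}
M^2=-\frac{B(\Lie_Vg,\Lie_Vg)}{2w_1\|V\|^2},\qquad \|\Lie_Vg\|^2=2(\lambda-2\Lambda)\|V\|^2.\label{vec}
\end{equation}
The scalars are stable if and only if $\mathcal K$ and $\mathcal V$ are positive definite on the tensors obeying (\ref{gauge}). As written in (\ref{KV}), $\mathcal V$ is invariant under $\psi\to\psi+\Lie_Vg$, so we may evaluate it in any gauge.

Two more formulas will be needed. The representative of $gY$ in the gauge (\ref{gauge}) is $\psi_Y=gY+(\beta/\rho)u$, and
\begin{equation}
-B(\psi_Y,\psi_Y)=\frac{\beta^2}{\rho}(\lambda-\lambda_c),\qquad\lambda_c=\frac{D\rho}{\beta}.\label{psiY}
\end{equation}
The conformal variation of the Einstein tensor gives
\begin{equation}
G[gY]=(D-2)\left[(\Lambda-\lambda)gY-u\right],\qquad\langle gY,G[gY]\rangle=-(D-2)\left[(D-1)\lambda-D\Lambda\right].\label{conf}
\end{equation}

\subsection{Instability for constant curvature}

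Here $W_2$ and $W_3$ are multiples $w_2$ and $w_3$ of the Kronecker symbols; for $D=2$ we put $w_3=0$. We have $\Lambda=(D-1)y$, $\beta=(D-1)w_2$ and $\rho=\Lambda w_2$. Since $w_1\neq0$, Eq.~(\ref{bg}) implies $y\neq0$ and $w_2\neq0$. On traceless tensors $B=-w_2$, so the previous subsection applies.

By (\ref{bg}) and (\ref{vec}), the vector masses depend only on the background geometry:
\begin{equation}
M^2=3H^2\left(\frac{\lambda}{\Lambda}-2\right).\label{vecmass}
\end{equation}
For $y<0$ they satisfy $M^2\leq-6H^2$ and tend to $-\infty$ along the tower. A homogeneous mode obeys $\ddot A_i+H\dot A_i+M^2A_i=0$, so the orthonormal component $A_i/a$ grows at the rate $\sqrt{H^2/4-M^2}-3H/2$. This proves (A) for $y<0$.

Let now $y>0$. The transverse traceless (TT) tensors, which form an infinite tower for $D\geq3$, have
\begin{equation}
M^2=c_T(\lambda-2\Lambda),\qquad c_T=w_3/w_2 .
\end{equation}
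For the modes $\psi_Y$ we have $\lambda_c=Dy$, $\tau=-(\lambda-Dy)Y/y$ and $\rho=\beta y$. Equations (\ref{KV}), (\ref{psiY}) and (\ref{conf}) give
\begin{equation}
\mathcal K=\frac\beta y(\lambda-Dy)\frac{Dy-\lambda_*}{\lambda-\lambda_*},\qquad
\mathcal V=\frac\beta y(\lambda-Dy)\left[4x\frac{\lambda-Dy}{\lambda-\lambda_*}-(D-2)yc_T\right].
\end{equation}
The remaining assumptions of (A) mean that $\lambda_*\neq0$ and $\lambda_*\neq Dy$. For $\lambda\neq Dy,\lambda_*$ we obtain
\begin{equation}
M^2=c_S(\lambda-Dy)-(D-2)yc_T,\qquad c_S=\frac{4x-(D-2)yc_T}{Dy-\lambda_*}.\label{cS}
\end{equation}
The constants $c_S$ and $c_T$ are the squared speeds of the two towers along $\Sigma$. Putting $\lambda=0$, we find that they fix the mass of the size modulus:
\begin{equation}
M_0^2=-y\left[Dc_S+(D-2)c_T\right].\label{sumrule}
\end{equation}
If $c_S$ or $c_T$ is negative, $M^2\to-\infty$ along the corresponding tower. Otherwise $M_0^2<0$, because by (\ref{cS}) they cannot both vanish. A scalar with $M^2<0$ grows exponentially on $dS_4$, and this completes the proof of (A).

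As a check, in General Relativity all the $w_i$ are equal, and (\ref{cS}) becomes the known $M^2=\lambda-2\Lambda$ \cite{HLZ}.

\subsection{Stability of the solution with $\CP^m$}

Let $\Sigma=\CP^m$, with $D=2m\geq4$ and complex structure $J$. We split $\psi=\psi^++\psi^-$, where $\psi^\pm(J\cdot,J\cdot)=\pm\psi^\pm$. The trace, the traceless part of $\psi^+$, and $\psi^-$ are inequivalent irreducible representations of $U(m)$, so $B$ has three coefficients. The antisymmetry of $W_2$ makes $\psi\cdot B\psi$ vanish for $\psi=e\otimes e$, and this leaves two:
\begin{equation}
B(\psi,\psi)=\frac{p+q}{2}\|\tau\|^2-p\|\psi^+\|^2-q\|\psi^-\|^2,\qquad 2\beta=(D-2)p+Dq .\label{Bpq}
\end{equation}
Pairing $e\otimes e$ with $Je\otimes Je$ shows that $q$ is the diagonal component of $W_2$ on a complex line.

On a K\"ahler-Einstein space $\dv u=(\Lambda-\lambda)\nabla Y$ and $\dv u^+=-\frac12\lambda\nabla Y$. Therefore
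\begin{equation}
\|u^+\|^2=\tfrac12\lambda^2,\qquad\|u^-\|^2=\tfrac12\lambda(\lambda-2\Lambda).\label{upm}
\end{equation}
In particular $\lambda\geq2\Lambda$ for non-constant $Y$. Comparison of (\ref{Bu}) with (\ref{Bpq}) gives $\rho=\Lambda q$.

We now show that \emph{a solution is stable if $W_3=w_3\delta$, the constants $w_0,w_1,p,q,w_3$ are positive, and}
\begin{equation}
2\beta w_0<3Dw_1^2,\qquad(D-2)w_0w_3>2Dw_1q,\qquad3w_1w_3<4pq .\label{crit}
\end{equation}
\emph{A stable solution then exists for all nearby couplings, with no restriction on the form of $W_3$.}

\medskip
\emph{Spin two and vector fields.} The first inequality says that $\lambda_*<\lambda_c$, and $p>0$ gives $\lambda_c<2\Lambda$. Thus
\begin{equation}
0<\lambda_*<\lambda_c<2\Lambda ,
\end{equation}
and all the massive gravitons obey the Higuchi bound. The form $B$ is negative definite on traceless tensors. By (\ref{vec}), the vectors have $M^2>0$ unless $V$ is a Killing vector.

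\medskip
\emph{Kinetic terms of the scalars.} If $\tau=0$, then $\mathcal K=-B>0$. For $\lambda=0$ the trace decouples from the traceless part, and $\mathcal K(gY,gY)=\rho D^2(1/\lambda_*-1/\lambda_c)>0$.

Let $\lambda>0$ and $\tau\neq0$, and choose $Y=\tau/\|\tau\|$. On the tensors whose trace is a multiple of $Y$, the form $B$ has exactly one positive direction. Since $B(u,u)>0$, it is negative definite on the $B$-orthogonal complement of $u$, which contains $\psi$ and $\psi_Y$. We have $B(\psi_Y,\psi)=\beta\|\tau\|$, so the Cauchy-Schwarz inequality and (\ref{psiY}) give
\begin{equation}
-B(\psi,\psi)\geq\frac{\rho\|\tau\|^2}{\lambda-\lambda_c}>\frac{\rho\|\tau\|^2}{\lambda-\lambda_*}.
\end{equation}
Hence $\mathcal K>0$.

\medskip
\emph{Masses of the scalars.} A tensor orthogonal to all the $gY$, $u$ and $u^+$ is, by the usual TT decomposition \cite{Besse}, a TT tensor plus some $\Lie_Vg$ with $\dv V=0$. The latter is itself orthogonal to $u^+$. Up to gauge we may therefore write
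\begin{equation}
\psi=\psi^{TT}+\sum_Y(\phi\,gY+\chi\,u^+),\label{slice}
\end{equation}
where $\psi^{TT}$ is orthogonal to all the $u^\pm$ and the coefficients $\phi,\chi$ depend on $Y$. For $\lambda=0$ and $\lambda=2\Lambda$ we put $\chi=0$, since then $u^+=u$.

The tensor $u^+$ is a change of K\"ahler potential. It changes the Ricci tensor by $-\frac12(\nabla\nabla\tr u^+)^+=\frac12\lambda u^+$, and so
\begin{equation}
G[u^+]=(\lambda-2\Lambda)\left(u^++\tfrac12\lambda\,gY\right).\label{Gu}
\end{equation}
From $\langle Y,\mathcal C\psi\rangle=B(u,\psi)+\rho\langle Y,\tau\rangle$ we also get
\begin{equation}
\mathcal C\psi^{TT}=0,\qquad\mathcal C(gY)=-(\beta\lambda-D\Lambda q)Y,\qquad\mathcal Cu^+=\tfrac12q\lambda(\lambda-2\Lambda)Y.\label{Cu}
\end{equation}
Thus $\mathcal V$ is the sum of a term for $\psi^{TT}$ and one term for each $Y$.

For $\psi^{TT}$ we use Koiso's argument \cite{Koiso}. On TT tensors $G=\Delta_L-2\Lambda=-\nabla_a\nabla^a-2\mathring R$, where $(\mathring R\psi)_{ac}=R_{abcd}\psi^{bd}$. Integrating the square of $\nabla_{(a}\psi_{bc)}$ gives $\|\nabla\psi\|^2\geq2\Lambda\|\psi\|^2-2\langle\psi,\mathring R\psi\rangle$. For $b=1$ we have $\Lambda=2(m+1)$, and $\mathring R$ equals $2$ on traceless $\psi^+$ and $-4$ on $\psi^-$. Hence
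\begin{equation}
\mathcal V=w_3(\lambda-2\Lambda)\|\psi^{TT}\|^2,\qquad\lambda-2\Lambda\geq4(m-1)/b^2.\label{TT}
\end{equation}

For constant $Y$,
\begin{equation}
\mathcal V=D\Lambda\left[(D-2)w_3-2Dw_1q/w_0\right]\phi^2,
\end{equation}
which is positive by the second inequality in (\ref{crit}).

For non-constant $Y$ put $\chi'=\frac12\lambda(\lambda-2\Lambda)\chi$ and $z=q\chi'-(\beta\lambda-D\Lambda q)\phi$. Equations (\ref{conf}), (\ref{upm}), (\ref{Gu}) and (\ref{Cu}) give
\begin{align}
\mathcal V&=(D-2)w_3\left[2\phi\chi'-\big((D-1)\lambda-D\Lambda\big)\phi^2\right]+\frac{4z^2}{3w_1(\lambda-\lambda_*)}\notag\\
&=\frac{(D-2)w_3}{q}\left[2\phi z+N\phi^2\right]+\frac{4z^2}{3w_1(\lambda-\lambda_*)},\qquad N=(D-2)p\lambda+q(\lambda-D\Lambda).\label{block}
\end{align}
This form is positive definite in $(\phi,z)$ if and only if
\begin{equation}
4qN>3(D-2)w_1w_3(\lambda-\lambda_*).\label{det}
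\end{equation}
The last two inequalities in (\ref{crit}) imply $2pw_0>3w_1^2$, that is, $p\lambda_*>q\Lambda$. Since $\lambda\geq2\Lambda$,
\begin{equation}
N\geq(D-2)(p\lambda-q\Lambda)>(D-2)p(\lambda-\lambda_*).
\end{equation}
Now (\ref{det}) follows from $4pq>3w_1w_3$ for all $\lambda$ at once, and the solution is stable.

\medskip
\emph{Nearby couplings.} By (\ref{e1}) and (\ref{e3}), the Jacobian of $(E_4,E_\Sigma)$ with respect to constant rescalings of the two metrics is $\frac32x\Lambda[(D-2)w_0w_3-2Dw_1q]\neq0$. The solution therefore persists and depends smoothly on the couplings. We choose units so that $b=1$ for each of these solutions.

The arguments for the gravitons, the vectors and $\mathcal K$ use finitely many strict inequalities and do not involve $W_3$, so they remain valid. For $\mathcal V$ we need a bound uniform in $\lambda$. In the variables $(\phi,\lambda\chi)$, the form (\ref{block}) divided by $\lambda$ has a limit as $\lambda\to\infty$. This limit is positive definite, again because $4pq>3w_1w_3$. Together with (\ref{TT}) this gives
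\begin{equation}
\mathcal V\geq c\,(1+\lambda)\|\psi\|^2
\end{equation}
on the tensors (\ref{slice}), with $c>0$ independent of $\lambda$.

The operators $\mathcal G$ and $\mathcal C$ are of second order with parallel coefficients. Also, $|\lambda-\lambda_*|/(1+\lambda)$ is bounded away from zero on the scalar spectrum. A change of size $\epsilon$ in the couplings therefore changes $\mathcal V$ by at most $C\epsilon(1+\lambda)\|\psi\|^2$, with $C$ independent of $\lambda$. The new $\mathcal V$ is again gauge invariant, so it is positive for small $\epsilon$.

\subsection{The region of couplings}

It remains to show that (\ref{crit}) can be realized by a Lovelock action. Let $m\geq5$, $n=m+1$ and $b=1$, so that $\Lambda=2n$. For any $x>0$ choose
\begin{equation}
q=\frac{3x}{2n},\qquad w_1=1,\qquad p=4q,\qquad w_0=\frac{3}{5q},\qquad w_3=5q^2.\label{data}
\end{equation}
Then $\rho=3xw_1$, and the inequalities (\ref{crit}) reduce to $5D-8<5D$, $D>6$ and $15<16$. We need couplings which give these values together with $E_4=0$.

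We first express $W_3=w_3\delta$ as two linear conditions. Every three-plane is equivalent under $U(m)$ to the span of $e_1$, $\cos\theta\,Je_1+\sin\theta\,e_2$ and $e_3$, where $\{e_i\}$ is a unitary basis. The diagonal component of $W_3$ is quadratic in $(\cos\theta,\sin\theta)$ and even under $e_2\to-e_2$, so it is affine in $\cos^2\theta$. It is therefore constant if its value $T$ at $\theta=0$ equals its average $\bar T$ over all three-planes. A pair-symmetric tensor which obeys the first Bianchi identity, as $W_3$ does, is determined by its diagonal components \cite{Kulkarni}. So it suffices that $T=\bar T=w_3$.

Write $\ff rl=r(r-1)\cdots(r-l+1)$. In our normalization $\ell_l(\CP^m)=2^l\,\ff nl\,\ff{(n-1)}l/l!$; see Eq.~(3.18) of \cite{Ohashi}. Define
\begin{equation}
Z_i(r,t)=Z_i(t,r)=\sum_l\alpha_{l+i}\frac{2^l}{l!}\,\ff rl\,\ff tl .
\end{equation}
The curvature restricted to the complement of a complex line is that of $\CP^{m-1}$. This fact, the product rule and (\ref{trace}) give
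\begin{align}
E_4&=(Z_0+3xZ_1)(n,n-1),& w_0&=Z_1(n,n-1),\notag\\
w_1&=(Z_1+xZ_2)(n,n-2),& q&=(Z_1+3xZ_2)(n-1,n-2),\notag\\
v&\equiv(Z_1+3xZ_2)(n,n-2),& T&=(Z_1+6xZ_2+3x^2Z_3)(n-1,n-3),\notag\\
T'&\equiv(Z_1+6xZ_2+3x^2Z_3)(n,n-3).&&\label{seven}
\end{align}
The auxiliary quantities $v$ and $T'$ fix the averages: $\beta=2nq-3v$ and $(2n-3)\bar T=2nT-3T'$. The choice (\ref{data}) thus means $v=(2-m)q$ and $T=T'=5q^2$.

Put $L_j=Z_0(n,n+j)$ and $\Delta L_j=L_{j+1}-L_j$. One checks term by term that
\begin{equation}
\Delta^iL_j=2^i\,\ff ni\,Z_i(n-i,n+j),\qquad rZ_i(r-1,t)-tZ_i(r,t-1)=(r-t)Z_i(r,t).
\end{equation}
With these identities and $E_4=0$, the system (\ref{seven}) is equivalent to
\begin{align}
L_{-1}&=-3xw_0,\qquad\Delta L_{-1}=m(3w_1-v)+2w_0,\qquad\Delta L_0=2nw_0,\notag\\
\Delta^2L_0&=\frac{2nm}{x}(v-w_1),\qquad\Delta L_{-2}=2nq-\frac{3x}{2m}\Delta^2L_{-1},\notag\\
\Delta L_{-3}&=2nT-\frac{3x}{m(m-1)}\left[m\Delta^2L_{-2}-\Delta^2L_{-1}+\frac x4\Delta^3L_{-1}\right],\notag\\
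\frac{3x^2}{8nm}\Delta^3L_0&=(m-1)T'-nq+5v-3w_1-\frac{3x}{4m}\Delta^2L_{-1}.\label{L}
\end{align}
These equations determine in turn $L_{-1}$, $L_0$, $L_1$, $L_2$, $L_{-2}$, $L_{-3}$ and $L_3$. Any theory with these seven values has the required solution.

Now $Z_0(n,t)=\sum_k\alpha_k2^k\binom nk\ff tk$. For $K=6\leq n$ this is an arbitrary polynomial in $t$ of degree at most six. Interpolation at $t=n-3,\dots,n+3$ gives the couplings $\alpha_0,\dots,\alpha_6$, and (B) is proved.

\subsection{Geometric frustration}

For $K>6$ the conditions (\ref{L}) leave some couplings free, and we use them to make $P$ positive. Take $x=6n$, so that $q=9$. As $n\to\infty$, Eqs.~(\ref{L}) give
\begin{equation}
\frac{(L_{-3},\dots,L_3)}{9n^2}\ \longrightarrow\ \bar L=\left(-135,\,-9,\,0,\,1,\,1,\,\tfrac23,\,\tfrac13\right).\label{limit}
\end{equation}

In terms of the coefficients in (\ref{P}), $L_j=\sum_kc_k\,\ff{(n+j)}k/\ff{(n+\frac12)}k$. Let $(t)_r=t(t+1)\cdots(t+r-1)$. For $P=(\xi-1)^r$ the Chu-Vandermonde identity gives $L_j=(j-\frac12)_r/\ff{(n+\frac12)}r$. We therefore associate with each polynomial $Q(z)=\sum\pi_rz^r$ of degree at most $n$ the theory
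\begin{equation}
P_Q(\xi)=\sum_r\pi_r\,\ff{(n+\tfrac12)}r\,(\xi-1)^r,\qquad\mbox{for which}\qquad L_j=I_j(Q)\equiv\sum_r\pi_r\,(j-\tfrac12)_r .
\end{equation}
The numbers $I_j(Q)$ do not depend on $n$. Moreover $P_Q(1+z/n)$ has the same degree as $Q$, and its coefficients tend to those of $Q$. If $Q>0$ on the real line, then so is $P_Q$ for large $n$.

Let $\Gamma\subset\mathbb R^7$ be the convex cone of the vectors $I(Q)=(I_{-3}(Q),\dots,I_3(Q))$, where $Q$ is any polynomial positive on the real line. We claim that $\bar L$ is an interior point of $\Gamma$.

Suppose it is not. By the separation theorem there is a vector $\eta\neq0$ such that $\sum\eta_j\bar L_j\leq0$, while $\sum\eta_jI_j$ is non-negative on positive polynomials, and hence on squares. Hamburger's theorem \cite{Akhiezer} states that a linear functional non-negative on squares is integration against a positive measure $\nu$ on $\mathbb R$. Its moments $\sum_j\eta_j(j-\frac12)_r$ are $O(r^2\,r!)$. The Laplace transform of $\nu$ is therefore analytic for $|{\rm Re}\,t|<1$, and the binomial series gives there
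\begin{equation}
\int e^{-tz}d\nu(z)=\sum_{j=-3}^3\eta_j(1+t)^{1/2-j}.
\end{equation}
The left side is bounded for imaginary $t$, so $\eta_j=0$ for $j\leq0$. By uniqueness of the Fourier transform, $\nu$ is concentrated on $z>0$, with
\begin{equation}
d\nu=\frac{e^{-z}}{\sqrt{\pi z}}\,\varphi(z)\,dz,\qquad\varphi(z)=\eta_1+2\eta_2z+\tfrac43\eta_3z^2 .
\end{equation}
Hence $\varphi\geq0$ for $z\geq0$. On the other hand,
\begin{equation}
0\geq\sum\eta_j\bar L_j=\eta_1+\tfrac23\eta_2+\tfrac13\eta_3=\tfrac59\,\varphi(0)+\tfrac49\,\varphi(\tfrac34).
\end{equation}
So $\varphi$ is a multiple of $z(z-\frac34)$. As it does not change sign for $z>0$, it vanishes identically. This contradicts $\eta\neq0$ and proves the claim.

We can now choose positive polynomials $Q_1,\dots,Q_8$ such that $\bar L$ lies in the interior of the simplex with vertices $I(Q_i)$. Let $K$ be their largest degree, which is even and independent of $n$. For all large $n$ we have $K\leq n$, all the $P_{Q_i}$ are positive, and the left side of (\ref{limit}) equals $\sum t_iI(Q_i)$ with all $t_i>0$. The polynomial
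\begin{equation}
P=9n^2\sum_it_iP_{Q_i}
\end{equation}
then has degree $K$ and no real root, and it satisfies (\ref{L}) exactly. The corresponding theory is frustrated and has a stable solution $dS_4\times\CP^m$. Both properties survive small changes of $\alpha_0,\dots,\alpha_K$, which proves (C).

\section{Discussion and comments}

We have shown that vacuum Lovelock gravity has de Sitter compactifications which attract nearby homogeneous cosmologies and are stable against every linear perturbation of the metric. They occupy open regions of couplings, including regions with no maximally symmetric solution. Their massless fields are the graviton and the gauge fields of $SU(m+1)$.

The scenario of \cite{CGP} thus survives, but with a different internal space. In EGB gravity $w_1-w_2=\alpha_2[(D-2)y-2x]$, which is non-zero for $y<0$. Together with (\ref{bg}) this gives $w_1\neq0$, so (A) applies to all the hyperbolic solutions of \cite{CGP,CGPT}. That the EGB attractors are pathological was already found in \cite{ghost}. Statement (A) shows that no higher Lovelock term repairs them. It also shows that a positive Newton constant and a stable size modulus, the local conditions studied in \cite{Ohashi}, are not sufficient on $dS_4\times S^D$: by (\ref{sumrule}), a stable modulus forces a gradient instability. On $\CP^m$ the two coefficients $p$ and $q$ replace the single $w_2$, and this gives the room needed to satisfy (\ref{crit}).

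The results have several limits. Non-linear stability has been proved only within the ansatz (\ref{ansatz}), and tunneling has not been considered. The higher curvature terms are not small on these backgrounds, so we treat the action as an exact classical theory. The proof of (C) does not give explicit values of $K$ and $m_0$, and its solutions have $H^2$ close to $3\Lambda$. Small $Hb$ is obtained in (B), without frustration, and there the open set of couplings may be very narrow.

A small radius also does not decouple the Kaluza-Klein modes. For $V=J\nabla Y$ one has $(\Lie_Vg)^+=0$, so these vectors have the masses (\ref{vecmass}), of order $H$ for any $b$. At $H=0$, Eq.~(\ref{bg}) gives $w_2=0$ on spheres and $q=0$ on $\CP^m$, and the kinetic form $B$ degenerates. Our solutions are therefore not yet models of the present Universe.

It would be interesting to find the lowest order and dimension in which a stable solution exists, since the condition $W_3=w_3\delta$ was imposed only to simplify the proof. It also remains to be seen whether fluxes, torsion or warping, which modify (\ref{bg}), can make the light vectors heavy.

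\begin{thebibliography}{99}
\bibitem{Lovelock} D. Lovelock, J. Math. Phys. {\bf 12}, 498 (1971).
\bibitem{MH} F. M\"uller-Hoissen, Phys. Lett. B {\bf 163}, 106 (1985).
\bibitem{CGTW} F. Canfora, A. Giacomini, R. Troncoso and S. Willison, Phys. Rev. D {\bf 80}, 044029 (2009), arXiv:0812.4311.
\bibitem{CGP} F. Canfora, A. Giacomini and S. A. Pavluchenko, Phys. Rev. D {\bf 88}, 064044 (2013), arXiv:1308.1896.
\bibitem{CGPT} D. Chirkov, A. Giacomini, S. A. Pavluchenko and A. Toporensky, Eur. Phys. J. C {\bf 81}, 136 (2021), arXiv:2012.03517.
\bibitem{cubic} D. Chirkov, A. Giacomini and A. Toporensky, arXiv:1804.02193; D. Chirkov and A. Toporensky, arXiv:2301.07192.
\bibitem{review} S. A. Pavluchenko, \emph{Cosmological models in Lovelock gravity: an overview of recent progress}, arXiv:2412.00414.
\bibitem{Aguilar} V. Aguilar, F. Canfora, V. Garc\'ia, A. Giacomini and J. Oliva, arXiv:2611.31758.
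\bibitem{ghost} A. De Felice and F. Larrouturou, \emph{Gauss-Bonnet dynamical compactification scenarios and their ghosts in the tensor sectors}, arXiv:2411.16983.
\bibitem{Ohashi} K. Ohashi, \emph{Ghost-free stable Minkowski vacua in Lovelock compactifications on irreducible symmetric spaces}, arXiv:2601.09256.
\bibitem{RTW} H. S. Reall, N. Tanahashi and B. Way, Class. Quant. Grav. {\bf 31}, 205005 (2014), arXiv:1406.3379.
\bibitem{HLZ} K. Hinterbichler, J. Levin and C. Zukowski, \emph{Kaluza-Klein towers on general manifolds}, arXiv:1310.6353.
\bibitem{Higuchi} A. Higuchi, Nucl. Phys. B {\bf 282}, 397 (1987).
\bibitem{SW} U. Semmelmann and G. Weingart, \emph{The standard Laplace operator}, Manuscripta Math. {\bf 158}, 273 (2019).
\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds} (Springer, 1987).
\bibitem{Koiso} N. Koiso, Osaka J. Math. {\bf 15}, 419 (1978); {\bf 17}, 51 (1980).
\bibitem{Kulkarni} R. S. Kulkarni, \emph{On the Bianchi identities}, Math. Ann. {\bf 199}, 175 (1972).
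\bibitem{Akhiezer} N. I. Akhiezer, \emph{The Classical Moment Problem} (Oliver and Boyd, 1965).
\end{thebibliography}

\end{document}
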